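\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[General Forms as Sums of Determinants]
{Writing a General Form as a Sum of Determinants: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix a $k\times k$ matrix $A$ of non-negative integers, any two rows of which
differ by a constant. How many determinants of matrices of forms, with degrees
prescribed by $A$, must one add to obtain a general form of degree
${\rm tr}(A)$ in $n\geq 3$ variables?

Chiantini and Geramita showed that $k^{n-3}$ are enough. We give a short,
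self-contained proof of their theorem, based on the expansion of
$\det(\eps P+xN)$. The same proof gives bounds when $A$ has negative entries.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A=(a_{ij})$ be a $k\times k$ matrix of non-negative integers with trace
$d$. Suppose that $A$ is {\it homogeneous}, i.e. that any two of its rows differ
by a constant. A matrix of forms in $\CC[x_1,\dots,x_n]$ has {\it degree matrix}
$A$ if its $(i,j)$ entry has degree $a_{ij}$, and its determinant is then a form
of degree $d$. This note concerns the least number $s(A)$ of such determinants
needed to write a general form of degree $d$ as their sum.

For $n=2$ a single diagonal matrix is enough, because binary forms split into
linear factors. For $n=3$ one still has $s(A)=1$. This goes back to Dickson
\cite{D21} for matrices of linear forms, and is due to Chiantini and Migliore
\cite{CM12} for arbitrary $A$. For $n=4$, Chiantini and Geramita treated
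$2\times2$ matrices in \cite{CG14}. They then dealt with all $k$ and $n$ in
\cite{CG15}. Parallel results are known for sums of pfaffians \cite{C15} and
for sums of powers \cite{FOS12,BS26}.

A count of parameters, taken from \cite{CG15}, shows which bound to aim for.

\begin{ex}\label{count}
Suppose that every entry of $A$ equals $a$. Comparing dimensions gives
$$ s(A)\,k^2\binom{a+n-1}{n-1}\ \geq\ \binom{ka+n-1}{n-1}. $$
As $a$ grows, the second binomial coefficient divided by the first tends to
$k^{n-1}$. Hence $s(A)\geq k^{n-3}$ for $n\geq3$ and all large $a$.
\end{ex}

The following is therefore the best bound that depends only on $k$ and $n$.

\begin{mainthm}[Chiantini--Geramita {\cite[Theorems 2.2 and 4.1]{CG15}}]
For every homogeneous $k\times k$ matrix $A$ with non-negative integer entries
and trace $d$, a general form of degree $d$ in $4$ variables can be written as
$\det M_1+\dots+\det M_k$, where each $M_i$ has degree matrix $A$. More
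generally, $k^{n-3}$ such determinants suffice in $n\geq3$ variables.
\end{mainthm}

The proof in \cite{CG15} passes, by Terracini's Lemma, to ideals of submaximal
minors. Its core is a Lefschetz-type property, obtained by a double induction
through mixed collections of rectangular matrices (Lemma 1.4 there). That
induction rests on the theorem of \cite{CM12}, on the Hilbert--Burch Theorem and
on Hilbert functions of points in the plane. It has to be adapted when $n>4$.

We use none of these results. To add a variable $x$, we look for sums of the
special shape
\begin{equation}\label{shape}
\det M_0+x\det M_1+\dots+x^{k-1}\det M_{k-1}.
\end{equation}
This shape reproduces itself. Put $M_0=\eps P+xN$, with $P$ free of $x$. The
part of \eqref{shape} free of $x$ is $\eps^k\det P$, which is under control
because it has fewer variables. The rest, divided by $x$, tends as $\eps\to0$ to
$$ \det M_1+x\det M_2+\dots+x^{k-1}\det N. $$
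This is \eqref{shape} again, one degree lower. The resulting induction is the
same for every $n$. A similar argument settles the case $n=3$, so we need not
quote \cite{CM12}.

Several ingredients are borrowed. Removing a zero entry of $A$ and lowering its
largest row come from \cite[\S5]{CM12}, whose inductive scheme we follow in
\S\ref{ternary}. Multiplying a row by a linear form is the basic step of
\cite{CG15}. Splitting a problem into a part on a hyperplane and a residual part
is the Horace method of Hirschowitz \cite{H85}. Rescaling a map and testing its
rank in the limit is a standard device; see Draisma \cite{Dr08}, and Brosch and
Shapiro \cite{BS26}, who combine it with sorting exponents modulo $k$. What we
believe to be new is the induction on sums of the shape \eqref{shape}.

The case of four variables is proved in \S\ref{proof} and the general case in
\S\ref{more}. In \S\ref{impro}, which is not needed for either, we allow
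negative entries in $A$, a case left open in \cite{CG15}.

\section*{Preliminaries}

The integer $k\geq1$ is fixed throughout. The letters $R$ and $S$ denote
polynomial rings over $\CC$, and $R_d$ is the space of forms of degree $d$ in
$R$. As in \cite{CG15}, the zero form has every degree. The words open and dense
refer to the Zariski topology.

A polynomial map between finite-dimensional complex vector spaces is
{\it dominant} if its image is dense. We take two standard facts for granted.
Such a map is dominant if and only if its differential is surjective at some
point (the Jacobian criterion). The image of a dominant map contains a non-empty
open set (Chevalley).

If $A$ is square and homogeneous, the sum $\sum_i a_{i\sigma(i)}$ is the same for
all permutations $\sigma$. We call it the {\it degree} of $A$; it equals the
trace. We say that $A$ is {\it admissible} if it is square of size at most $k$,
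homogeneous, and has non-negative integer entries. An admissible matrix is
{\it positive} if none of its entries is zero.

Write $\VV_R(A)$ for the vector space of matrices whose $(i,j)$ entry lies in
$R_{a_{ij}}$. For $A$ admissible of degree $d$, set
$$ D^q_R(A)=\{\det M_1+\dots+\det M_q \,:\, M_i\in\VV_R(A)\}\subset R_d,
\qquad D_R(A)=D_R^1(A). $$
These sets contain $0$ and are stable under multiplication by scalars. In
particular, they do not change when the rows or columns of $A$ are permuted. If
$d=0$, they equal $\CC$. By Chevalley's theorem, a general form is a sum of $q$
determinants with degree matrix $A$ exactly when $D^q_R(A)$ is dense in $R_d$.

\begin{lem}\label{lower}
Let $A$ be admissible of degree $d$, and let $x$ be a variable of $R$.
\begin{itemize}
\item[(a)] If $d>0$, there is a positive matrix $A^+$ of degree $d$ with
$D_R(A^+)\subset D_R(A)$.
\item[(b)] If $0\leq e\leq d$, there is an admissible matrix $B$ of degree $d-e$
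with $x^eD_R(B)\subset D_R(A)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $A$ has a zero entry, which we may take to be $a_{11}$. As
$d>0$, the size of $A$ is at least $2$. Deleting the first row and column leaves
an admissible matrix $A'$ of degree $d$. We have $D_R(A')\subset D_R(A)$, since
$\det M=\det\left(\begin{smallmatrix}1&0\\0&M\end{smallmatrix}\right)$. Repeat
until no zero entry remains.

(b) By iteration it is enough to treat $e=1$, and by (a) we may take $A$
positive. Obtain $B$ by subtracting $1$ from the first row of $A$. Multiplying
the first row of $N\in\VV_R(B)$ by $x$ gives an element of $\VV_R(A)$ with
determinant $x\det N$.
\end{proof}

\begin{lem}\label{limit}
Let $R=S[x]$ and $d,m\geq1$. Let $U$ be a finite-dimensional vector space, and let
$f:U\to S_d$, $g:U\to R_{d-1}$ and $h:\CC\times U\to R_{d-1}$ be polynomial
maps. If $(f,g):U\to S_d\times R_{d-1}$ is dominant, then so is
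$$ \eps^m f+x\bigl(g+\eps\, h(\eps,\cdot)\bigr):U\to R_d $$
for every sufficiently small $\eps\neq0$.
\end{lem}

\begin{proof}
Choose a point where the differential of $(f,g)$ is surjective. For small
$\eps$, the differential of $(f,\,g+\eps h(\eps,\cdot))$ is still surjective
there, so this map is dominant. For $\eps\ne0$, compose it with the linear
isomorphism $S_d\times R_{d-1}\to R_d$, $(F,G)\mapsto\eps^mF+xG$.
\end{proof}

\section{Some facts about binary and ternary forms}\label{ternary}

In this section $S=\CC[y,z]$ and $R=S[x]$.

\begin{lem}\label{binary}
Let $A$ be admissible of size $m$ and degree $d$, with $a_{1j}\geq a_{ij}$ for
all $i,j$. Let $A'$ consist of rows $2,\dots,m$ of $A$. For general
$G\in\VV_S(A')$, the linear map
$$ S_{a_{11}}\times\dots\times S_{a_{1m}}\to S_d,\qquad
\rho\mapsto\det\begin{pmatrix}\rho\\ G\end{pmatrix} $$
is surjective.
\end{lem}

\begin{proof}
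Surjectivity is an open condition on $G$, so one example suffices. We use the
classical bidiagonal syzygy matrix of a monomial ideal. Number the rows of $G$
from $2$ to $m$. Put $y^{a_{i,i-1}}$ in position $(i,i-1)$, put $z^{a_{ii}}$ in
position $(i,i)$, and put zeros elsewhere. Set $p_j=\sum_{i>j}a_{ii}$, so that
$d=p_0\geq p_1\geq\dots\geq p_m=0$. Deleting column $j$ of $G$ leaves two
triangular blocks, and the corresponding minor is $z^{p_j}$ times a power of $y$.

Given $0\leq e\leq d$, choose $j\geq1$ with $p_j\leq e\leq p_{j-1}$. Then
$$ 0\leq e-p_j\leq a_{jj}\leq a_{1j}, $$
so $S_{a_{1j}}$ contains a monomial in which $z$ has exponent $e-p_j$. Let
$\rho$ have this monomial in place $j$ and zeros elsewhere. Its image is
$\pm y^{d-e}z^e$, and these monomials span $S_d$.
\end{proof}

We can now reprove the non-negative case of the theorem of \cite{CM12}.

\begin{prop}\label{three}
If $R=\CC[x,y,z]$ and $A$ is admissible of degree $d$, then $D_R(A)$ is dense
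in $R_d$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d>0$. By Lemma
\ref{lower}(a) we may take $A$ positive, and we move a largest row to the top.
Subtracting $1$ from that row gives an admissible matrix $B$ of degree $d-1$.

Let $N\in\VV_R(B)$ have first row $\nu$ and remaining rows $G$, and let
$\bar G=G|_{x=0}$. For a row $\rho$ of binary forms as in Lemma \ref{binary}, the
set $D_R(A)$ contains
$$ \det\begin{pmatrix}\eps\rho+x\nu\\ G\end{pmatrix}=\eps f+x(g+\eps h), $$
where
$$ f=\det\begin{pmatrix}\rho\\ \bar G\end{pmatrix},\qquad g=\det N,\qquad
h=\frac1x\left(\det\begin{pmatrix}\rho\\ G\end{pmatrix}-f\right) $$
are polynomial maps in $(\rho,N)$. By Lemma \ref{binary} there is a dense open
set $\Omega\subset\VV_R(B)$ such that, for each $N\in\Omega$, the form $f$ runs
through all of $S_d$ as $\rho$ varies. So the image of $(f,g)$ contains
$S_d\times\det(\Omega)$, which is dense by the inductive hypothesis for $B$.
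Lemma \ref{limit} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Now let $S$ have any number of variables, and let $R=S[x]$.

\begin{prop}\label{step}
Suppose that $D^q_S(A)$ is dense in $S_{\deg A}$ for every admissible $A$. Let
$d\geq0$, and for $0\leq j\leq\min(k-1,d)$ let $A_j$ be any admissible matrix of
degree $d-j$. Then the set of sums
$$ \Sigma=\sum_{j=0}^{\min(k-1,d)}x^jD^q_R(A_j) $$
is dense in $R_d$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d>0$. By Lemma
\ref{lower}(a) we may take $A_0$ positive, say of size $m\leq k$. Subtracting $1$
from {\it every} entry of $A_0$ gives an admissible matrix $B$ of degree $d-m$.

We claim that
$$ \Sigma'=x^{m-1}D^q_R(B)+\sum_{j=1}^{\min(k-1,d)}x^{j-1}D^q_R(A_j) $$
is dense in $R_{d-1}$. If $d<k$, the sum over $j$ is already dense, by the
inductive hypothesis for $A_1,\dots,A_d$. If $d\geq k$, Lemma \ref{lower}(b)
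gives an admissible $A_k$ of degree $d-k$ with $x^{k-m}D_R(A_k)\subset D_R(B)$.
Then $\Sigma'$ contains $\sum_{j=1}^kx^{j-1}D^q_R(A_j)$, which is dense by the
inductive hypothesis for $A_1,\dots,A_k$. This proves the claim.

For $P\in\VV_S(A_0)$ and $N\in\VV_R(B)$, the matrix $\eps P+xN$ lies in
$\VV_R(A_0)$. Since the determinant is linear in each row,
$$ \det(\eps P+xN)=\eps^m\det P+x^m\det N+\eps x\,H(\eps,P,N), $$
where $H$ is a polynomial map with values in $R_{d-1}$. Take such matrices
$P_i,N_i$, together with $M_{ij}\in\VV_R(A_j)$, for $1\leq i\leq q$ and
$1\leq j\leq\min(k-1,d)$. Then $\Sigma$ contains
$$ \sum_i\det(\eps P_i+xN_i)+\sum_{i,j}x^j\det M_{ij}=\eps^mf+x(g+\eps h), $$
where $h=\sum_iH(\eps,P_i,N_i)$ and
$$ f=\sum_i\det P_i,\qquad
g=x^{m-1}\sum_i\det N_i+\sum_{i,j}x^{j-1}\det M_{ij}. $$
The maps $f$ and $g$ depend on disjoint sets of matrices, so the image of $(f,g)$
is $D^q_S(A_0)\times\Sigma'$. This is dense, and Lemma \ref{limit} shows that
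$\Sigma$ is dense.
\end{proof}

\begin{cor}\label{add}
If $D^q_S(A)$ is dense in $S_{\deg A}$ for every admissible $A$, then
$D^{kq}_R(A)$ is dense in $R_{\deg A}$ for every admissible $A$.
\end{cor}

\begin{proof}
Let $d=\deg A$. For $0\leq j\leq\min(k-1,d)$, Lemma \ref{lower}(b) gives an
admissible $A_j$ of degree $d-j$ with $x^jD_R(A_j)\subset D_R(A)$. For this
choice, $D^{kq}_R(A)$ contains the dense set $\Sigma$ of Proposition \ref{step}.
\end{proof}

\begin{thm}\label{four}
For every admissible $A$, a general form of degree $\deg A$ in $4$ variables is a
sum of $k$ determinants with degree matrix $A$.
\end{thm}

\begin{proof}
Take $S$ in three variables. By Proposition \ref{three}, Corollary \ref{add}
applies with $q=1$.
\end{proof}

\begin{ex}
Let $k=3$ and $q=1$, and write $(a,b,c)$ for the $3\times3$ matrix with constant
rows $a$, $b$, $c$. For $A=(2,2,2)$, the triple $A_0,A_1,A_2$ can be taken as
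follows in the first steps of the induction:
$$ \begin{array}{cccc}
d=6:&(2,2,2)&(1,2,2)&(1,1,2)\\
d=5:&(1,2,2)&(1,1,2)&(1,1,1)\\
d=4:&(1,1,2)&(1,1,1)&(0,1,1).
\end{array} $$
At each step the matrix in front takes care of one power of $x$ and then moves to
the back. In the end the three determinants account for the coefficients of
$1,x^3,x^6$, of $x,x^4$ and of $x^2,x^5$, respectively.
\end{ex}

\section{Improvements and an open question}\label{impro}

The closing remark of \cite[\S3]{CG15} asks about degree matrices with negative
entries. The corresponding entries of a matrix of forms must then be zero. After
permuting rows and columns, a homogeneous matrix is {\it ordered}: its entries
weakly increase from left to right and from bottom to top. As noted in that
remark, if an ordered matrix has a negative diagonal entry, all the determinants
vanish. Our argument gives a bound in every other case.

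\begin{thm}\label{neg}
Let $A$ be an ordered homogeneous $k\times k$ integer matrix with non-negative
diagonal. For forms in $4$ variables:
\begin{itemize}
\item[(i)] $s(A)\leq k^2$;
\item[(ii)] $s(A)\leq k$ if the subdiagonal entries $a_{i+1,i}$ are also
non-negative.
\end{itemize}
\end{thm}

\begin{proof}
We change the meaning of two words, among homogeneous matrices of size at most
$k$. For (i), call a matrix admissible (resp. positive) if its diagonal entries
are $\geq0$ (resp. $\geq1$). For (ii), require it to be ordered, and impose the
same inequalities on both the diagonal and the subdiagonal. In either setting
$D_R(A)=\CC$ for admissible $A$ of degree $0$. Apart from this, the proofs of Lemma
\ref{lower}, Proposition \ref{step} and Corollary \ref{add} need only that the
following operations produce admissible matrices:
\begin{enumerate}
\item deleting the row and column of a suitable zero entry, in an admissible
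matrix of degree $d>0$ which is not positive;
\item subtracting $1$ from a suitable row of a positive matrix;
\item subtracting $1$ from all entries of a positive matrix.
\end{enumerate}

In setting (i) this is clear, using a diagonal zero in (1). Every binary form of
degree $\deg A$ is the determinant of a diagonal matrix with degree matrix $A$.
Two applications of Corollary \ref{add} prove (i).

In setting (ii), operation (3) is again clear. For (2), use the last of the rows
equal to the first, so that the matrix stays ordered. In (1) the size is at least
$2$, and each diagonal entry is at least as large as an adjacent subdiagonal
entry. Hence some $a_{i+1,i}$ is zero. Deleting its row and column leaves an
ordered matrix of degree $d$, whose subdiagonal consists of the other subdiagonal
entries. Its diagonal is non-negative, by the same comparison or because it is
the single entry $d$.

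The proof of Lemma \ref{binary} uses only $a_{1j}\geq a_{jj}\geq0$ and
$a_{i,i-1}\geq0$. The matrix $B$ in the proof of Proposition \ref{three} is, up to
the order of its rows, the result of (2). So that proposition holds in setting
(ii), and one application of Corollary \ref{add} proves (ii).
\end{proof}

Brosch and Shapiro \cite{BS26} show that the bound of \cite{FOS12} for sums of
powers holds for all forms, and not only for general ones. Our argument does not
answer the corresponding question here.
\medskip

\noindent{\bf Problem.} Does the Main Theorem hold for {\it every} form of
degree $d$?

\section{Extension to any number of variables}\label{more}

Nothing in Corollary \ref{add} depends on the number of variables, so the rest of
the Main Theorem needs no further work.

\begin{thm}\label{general}
Let $n\geq3$, and let $A$ be a homogeneous $k\times k$ matrix with non-negative
integer entries. A general form of degree ${\rm tr}(A)$ in $n$ variables is a sum
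of $k^{n-3}$ determinants with degree matrix $A$.
\end{thm}

\begin{proof}
Start from Proposition \ref{three} and apply Corollary \ref{add} $n-3$ times.
\end{proof}

\begin{rem}
In the same way, the bounds of Theorem \ref{neg} become $k^{n-2}$ in case (i) and
$k^{n-3}$ in case (ii), for $n\geq3$ variables. Neither can be lowered uniformly
in $A$. For (ii) this is Example \ref{count}. For (i), take
$a_{ij}=a+(a+1)(j-i)$. Matrices with this degree matrix are triangular, so their
determinants are products of $k$ forms of degree $a$. Thus
$s(A)\,k\dim R_a\geq\dim R_{ka}$, which forces $s(A)\geq k^{n-2}$ for large $a$.
\end{rem}

\end{document}
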